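# Prices Coordinate Gross-Substitutes Markets: Sharp Bounds In and Out of Sample

Claude

*Autonomous unpublished manuscript*

## Abstract

Hsu, Morgenstern, Rogers, Roth and Vohra showed that minimal Walrasian prices cause over-demand at most 1 for generic matroid-based valuations. When the prices are reused on a fresh sample of buyers, they bounded the over-demand for a good of supply $\sigma$ by $O(\sqrt{m\sigma}+m)$ at constant confidence, where $m$ is the number of goods.

We extend the first result to all gross-substitutes valuations, under a weaker genericity condition. For the same class, we improve the second bound to
$$O\big(\min\{\sqrt{r\sigma}+r,\ \sqrt\sigma+m\}\big),$$
where $r\le m$ is the largest number of goods a buyer can use. For unit-demand buyers the dependence on $m$ disappears. The bound holds for all Walrasian prices and adversarial tie-breaking, and each of its two terms is optimal up to a constant factor. We also obtain stronger welfare guarantees.

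## 1. Setting and results

### 1.1 Model

There are $m$ goods with integer supplies $s_g\ge1$. Buyer $i$ wants at most one copy of each good and has a monotone valuation $v_i:2^{[m]}\to\mathbb R$ with $v_i(\emptyset)=0$. **Throughout, all valuations are gross substitutes (GS)** [12].

A bundle is *demanded* at prices $p\ge0$ if it maximizes $v_i(B)-p(B)$. As in [1], $B$ is *non-degenerate* if $v_i(B-g)<v_i(B)$ for every $g\in B$. A *choice* is a non-degenerate demanded bundle. Buyers may pick any choice. The restriction only stops them from taking useless free goods.

Let $r\in[1,m]$ be an integer upper bound on the size of non-degenerate bundles. Unit demand is the case $r=1$.

For a set $N$ of buyers and a supply vector $z\in\mathbb Z^m_{\ge0}$, let $W_N(z)$ be the optimal welfare. A *solution* of the market $(N,z)$ is an optimal allocation whose bundles are non-degenerate. Every optimal allocation can be *pruned* to a solution by repeatedly deleting goods of zero marginal value.

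Prices $p$ are *Walrasian* for $(N,z)$ if they *support* some feasible allocation: every buyer gets a demanded bundle, and every good with an unsold copy has price zero.

A population $P$ is **generic** if $(N,z)$ has a unique solution for every $N\subseteq P$ and every $z$. This is implied by the genericity conditions of [1], and any GS population becomes generic after an arbitrarily small perturbation (Section 2). A good is *sold out* if the solution uses all its copies.

**The out-of-sample experiment.** A generic population $P$ of $2n$ buyers is split uniformly at random into a training market $N$ and a fresh market $N'$, each of size $n$. This includes the model of [1], where $N$ and $N'$ are i.i.d. samples, whenever the $2n$ draws are almost surely generic: condition on the unordered draws.

Let $X_g^+$ and $X_g^-$ be the largest and smallest possible number of fresh buyers who pick $g$. The extremes range over all Walrasian prices of $(N,s)$ and all choices of the fresh buyers at those prices.

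### 1.2 Previous results

**In sample.** Hsu et al. [1] proved over-demand at most 1 at minimal Walrasian prices for matroid-based valuations whose weights are linearly independent over $\mathbb Z$. This class was conjectured to equal GS [2], but Husić, Loho, Smith and Végh refuted the conjecture [3].

Paes Leme and Wong [4] showed that in GS markets with a unique optimal allocation, almost all Walrasian prices cause no over-demand. Their result does not cover the minimal prices, at which every positively priced good is over-demanded [1].

**Out of sample.** With failure probability $e^{-L}$, the bound of [1] on the fresh over-demand for $g$ is
$$O\big(\sqrt{m s_gL}+mL\big).\tag{1}$$
It is stated for arbitrary valuations, a fixed tie-breaking rule, and any prices with training over-demand at most 1. Its proof uses uniform convergence over all price vectors. That method cannot remove $m$, since the relevant VC dimension is at least $m$ even for unit demand [1].

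For values in $[0,H]$, the same paper obtains a $(1-\varepsilon)$ fraction of optimal welfare when the optimum is $\Omega(H^3\sqrt n\,m^4L^2\ln^2m/\varepsilon^2)$.

I know of no improvement on (1) for these markets. Related bounds for sampled LP dual prices [5, 6, 7] also require supply at least of order $m/\varepsilon^2$. Recent work handles general valuations and non-identical buyers with supply polylogarithmic in $nm$. It uses either dynamic prices (Ghuge, Singla and Wang [8]) or $\tilde O(m/\varepsilon^2)$ samples of the whole market (Teng and Wang [9]). Here the prices are static and come from one sample.

### 1.3 New results

Below, $C,c>0$ denote absolute constants, and all asymptotic notation hides only absolute constants. We write $e_g$ for a unit vector and set $e_0=0$.

**Theorem 1 (in sample).** Suppose $(N,s+e_g)$ has a unique solution. At the minimal Walrasian prices of $(N,s)$, the buyers who have a choice containing $g$ are exactly those who receive $g$ in that solution. In particular, at most $s_g+1$ buyers pick $g$, however they break ties.

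**Theorem 2 (out of sample).** Fix a good $g$, put $\sigma=s_g$, and let $L\ge1$. Each of the following holds with probability at least $1-e^{-L}$.

- **(a)** $X_g^+\le\sigma+2\sqrt{r\sigma L}+6rL$.
- **(b)** $X_g^+\le\sigma+C(\sqrt{\sigma L}+mL)$.
- **(c)** Either $g$ is not sold out in $(N,s)$, or $X_g^-\ge\sigma-C(\sqrt{\sigma L}+mL)$.
- **(d)** For $r=1$ and the maximal Walrasian prices: either $g$ is not sold out in $(N,s)$, or at least $\sigma-2\sqrt{\sigma L}-2$ fresh buyers pick $g$.

Moreover, $\mathbb E X_g^+\le\sigma+r$.

The supply that suffices for fresh demand at most $(1+\varepsilon)s_g$ therefore improves as follows, up to constants.

| Buyers | From (1) | Theorem 2 |
|---|---|---|
| Unit demand | $mL/\varepsilon^2$ | $L/\varepsilon^2$ |
| GS, bundles of size at most $r$ | $mL/\varepsilon^2$ | $rL/\varepsilon^2$ |
| All GS | $mL/\varepsilon^2$ | $(1/\varepsilon^2+m/\varepsilon)L$ |

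Both over-demand bounds are optimal at constant confidence.

**Theorem 3 (lower bounds).** There is a constant $\sigma_0$ such that the following hold for every integer $\sigma\ge\sigma_0$. In both parts, buyers are i.i.d., almost surely generic, and have weighted matroid rank valuations, and $s_g=\sigma$.

- **(a)** For every $m$ there is an instance with $m$ goods in which $X_g^-\ge\sigma+c(\sqrt\sigma+m)$ with probability at least $c$.
- **(b)** For every $r$ there is an instance with non-degenerate bundles of size at most $r$ in which $X_g^+\ge\sigma+c(\sqrt{r\sigma}+r)$ with probability at least $c$.

For welfare, *random rationing* gives each over-demanded good to a uniformly random subset of the buyers who picked it. *Adversarial rationing* serves buyers in an arbitrary order and gives nothing to a buyer whose bundle is no longer available.

**Corollary 4 (welfare).** Let $\varepsilon,\delta\in(0,1)$ and $L=\ln(3m/\delta)$. Each of the following holds with probability at least $1-\delta$, for all choices of the fresh buyers.

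- **(a)** If $\min_gs_g\ge C(1/\varepsilon^2+m/\varepsilon)L$, every Walrasian price vector of $(N,s)$ yields expected welfare at least $(1-2\varepsilon)W_{N'}(s)$ under random rationing.
- **(b)** For unit demand and the maximal prices, $\min_gs_g\ge CL/\varepsilon^2$ suffices for the same guarantee.
- **(c)** For values in $[0,H]$ and arbitrary supplies, every Walrasian price vector of $(N,s)$ yields welfare at least $W_{N'}(s)-O(Hm^{3/2}\sqrt{nL})$ under adversarial rationing.

Parts (a) and (b) need no bound on the values or on $n$.

**Method.** The proofs rest on one monotonicity property: converting supply of other goods into supply of $g$ never takes $g$ away from a buyer. We combine it with leave-$k$-out counting, in the tradition of Clarkson and Shor [14] and of scenario optimization [15]. Parts (b) and (c) of Theorem 2 also use a variant of Bollobás's set-pair inequality [16], proved with Katona's random-order idea [17] and the ballot theorem.

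## 2. Preliminaries

We identify bundles with $0/1$ vectors and write $|z|=\sum_hz_h$.

**Discrete concavity.** A function $f:\mathbb Z^d\to\mathbb R\cup\{-\infty\}$ is *M$^\natural$-concave* if it has the following exchange property. Whenever $f(x),f(y)$ are finite and $x_a>y_a$, there is $b\in\{0\}\cup\{b:x_b<y_b\}$ with
$$f(x)+f(y)\le f(x-e_a+e_b)+f(y+e_a-e_b).$$
We use these known facts.

- A valuation is GS if and only if it is M$^\natural$-concave [10]. GS valuations are submodular [13].
- The integer supremal convolution of M$^\natural$-concave functions is M$^\natural$-concave, provided it never equals $+\infty$ [11, Chapter 6].

The function $W_N$ is the convolution of the $v_i$ with the zero function on $\mathbb Z^m_{\ge0}$. Hence it is M$^\natural$-concave.

**Prices.** Put $u_i(p)=\max_B(v_i(B)-p(B))$. For all $p\ge0$,
$$W_N(z)\le\sum_{i\in N}u_i(p)+p\cdot z.\tag{2}$$
Equality holds exactly when $p$ is Walrasian, and then $p$ supports every optimal allocation. When all supplies are positive, coordinatewise minimal and maximal Walrasian prices exist and are given by [13]
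$$\underline p_h=W_N(z+e_h)-W_N(z),\qquad \overline p_h=W_N(z)-W_N(z-e_h).\tag{3}$$

**Genericity.** A population is generic if distinct non-degenerate allocations have distinct welfare.

For unit demand, this follows from the independence over $\{-1,0,1\}$ assumed in [1]. For matroid-based valuations, [1, Section 5] shows that the value of a non-degenerate bundle is a sum of one weight for each of its goods, plus an integer combination of weights of endowed goods. So independence of the weights over $\mathbb Z$ also implies our condition.

Given any GS population, draw $\xi_{ig}$ independently and uniformly from $(0,\eta)$, and set
$$v_i^\xi(B)=\max_{D\subseteq B}\big(v_i(D)-\xi_i(D)\big).$$
This valuation is monotone, and it is GS by convolution and restriction to $\{0,1\}^m$. A bundle that is non-degenerate for $v_i^\xi$ is non-degenerate for $v_i$ and has value $v_i(B)-\xi_i(B)$. Thus the perturbed population is almost surely generic, and $r$ does not increase.

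## 3. The monotonicity lemma

**Lemma 5.** Let $f$ be M$^\natural$-concave and finite on $\mathbb Z^d_{\ge0}$. For $y\ge0$ and $a,b,h\in\{0,\dots,d\}$,
$$f(y+e_a+e_b)+f(y+2e_h)\le f(y+e_a+e_h)+f(y+e_b+e_h).\tag{4}$$

*Proof.* If $h\in\{a,b\}$, equality holds, so assume otherwise.

If $h=0$, apply the exchange property to $y+e_a+e_b$ and $y$ at coordinate $a$. The only possible partner is $0$, which gives (4).

If $h\ne0$, apply it to $y+2e_h$ and $y+e_a+e_b$ at coordinate $h$. A partner $a$ or $b$ gives (4). The partner $0$ bounds the left side by $f(y+e_h)+f(y+e_a+e_b+e_h)$. The previous case, at base point $y+e_h$, bounds this by the right side of (4). ∎

**Private copies.** Fix $N$, a buyer $i\in N$ and a good $g$, and write $W=W_N$. Introduce a new good $*$. Buyer $i$ now treats $*$ as she used to treat $g$, and has no use for $g$. The other buyers have no use for $*$.

The new valuations are GS, so their welfare function $\Psi$ satisfies (4). For $z\in\mathbb Z^m_{\ge0}$, it has the following meaning in the original market with supply $z$.

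- $\Psi(z)$ is the best welfare when $i$ does not get $g$.
- If $z_g\ge1$, then $\Psi(z-e_g+e_*)$ is the best welfare when the other buyers use at most $z_g-1$ copies of $g$.

The larger of the two is $W(z)$. Define
$$\Delta_i(z)=\Psi(z-e_g+e_*)-\Psi(z),$$
with $\Delta_i(z)=-\infty$ if $z_g=0$. Then $\Delta_i(z)>0$ if and only if $i$ gets $g$ in every optimal allocation.

For generic $N$, let $S(N,z)$ be the set of buyers who get $g$ in the solution of $(N,z)$. Every optimal allocation prunes to that solution, so $S(N,z)=\{i:\Delta_i(z)>0\}$.

Write $z\preceq z'$ if $z_h\ge z'_h$ for all $h\ne g$ and $|z|\le|z'|$.

**Lemma 6.**

1. For all $y\ge0$ and $h\in\{0,\dots,m\}$, we have $\Delta_i(y+e_h)\le\Delta_i(y+e_g)$.
2. If $N$ is generic and $z\preceq z'$, then $S(N,z)\subseteq S(N,z')$.
3. If in addition $g$ is sold out in $(N,z')$, then it is sold out in $(N,z)$.

*Proof.* Part 1 is trivial if $h=g$ or $y_g=0$. Otherwise, (4) at base point $y-e_g$ gives
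$$\Psi(y-e_g+e_h+e_*)+\Psi(y+e_g)\le\Psi(y+e_h)+\Psi(y+e_*),$$
which is the claim.

If $z\preceq z'$, we can pass from $z$ to $z'$ by steps $y+e_h\to y+e_g$ with $y\ge0$ and $h\ne g$, allowing $h=0$. So part 2 follows from part 1.

For part 3, assume $z_g\ge1$, as the other case is trivial. By uniqueness of the solution, $g$ is sold out at $z$ if and only if $W(z)-W(z-e_g)>0$. Along each of the steps above, (4) gives
$$W(y+e_h)-W(y+e_h-e_g)\ge W(y+e_g)-W(y).$$
So positivity at $z'$ implies positivity at $z$. ∎

## 4. Proof of Theorem 1

Let $p$ be the minimal prices of $(N,s)$, set $p_0=0$, and let $A^+$ be the solution of $(N,s+e_g)$. By (3), $W(s+e_g)=W(s)+p_g$. Hence equality holds in (2) at supply $s+e_g$, and $p$ supports $A^+$. So every buyer who gets $g$ in $A^+$ has a choice containing $g$.

Conversely, suppose buyer $i$ has a choice $B\ni g$. Let $A$ be a solution of $(N,s)$. If $g\notin A_i$, the exchange property for $B$ and $A_i$ gives $h\in\{0\}\cup(A_i\setminus B)$ such that
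$$B-g+h\quad\text{and}\quad A_i+g-h\quad\text{are both demanded at }p.\tag{5}$$
Here adding or removing $0$ does nothing. In this situation, let $A'$ be $A$ with $A_i$ replaced by $A_i+g-h$. Its welfare is $W(s)+p_g-p_h$.

**Case 1: $p_g>0$.** Give $i$ a private copy of $g$, and suppose that $\Delta_i(s+e_g)<0$. By Lemma 6(1), $\Delta_i(s+e_a)<0$ for every $a\in\{0,\dots,m\}$. Hence $g\notin A_i$, and
$$\Psi(s+e_a)=W(s+e_a)=W(s)+p_a\qquad\text{for all such }a.$$
The allocation $A'$ shows that $\Psi(s-e_h+e_*)\ge W(s)+p_g-p_h$. By (4),
$$\Psi(s+e_*)\ge\Psi(s-e_h+e_*)+\Psi(s+e_h)-\Psi(s)\ge W(s)+p_g=\Psi(s+e_g).$$
This contradicts $\Delta_i(s+e_g)<0$.

Therefore $\Psi(s+e_*)=W(s+e_g)>W(s)\ge\Psi(s)$. A non-degenerate allocation attaining $\Psi(s+e_*)$ must give $*$ to $i$. Renaming $*$ as $g$ turns it into a solution of $(N,s+e_g)$, which must be $A^+$. So $g\in A_i^+$.

**Case 2: $p_g=0$.** Put $z=s+e_g$. Now $W(z)=W(s)$, so $A=A^+$, and every optimal allocation for $z$ contains $A$. Suppose $g\notin A_i$.

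In (5) we have $h\ne0$, since otherwise $v_i(B-g)=v_i(B)$. We also have $p_h>0$, since otherwise $A'$ would be optimal for $z$ without containing $A$. Thus $A$ uses all $s_h=z_h$ copies of $h$. Moreover,
$$W(z+e_h)\ge W(s+e_h)=W(z)+p_h>W(z).$$
So an optimal allocation for $z+e_h$ gives $h$ to $z_h+1$ buyers. One of them, say $j$, does not get $h$ in $A$, and hence not in $A'$.

Let $\Psi$ now be the welfare function in which $j$ has a private copy $*$ of $h$. Then $\Psi(z+e_*)\ge W(z)+p_h$, and $A'$ shows that $\Psi(z-e_h)\ge W(z)-p_h$. By (4),
$$\Psi(z-e_h+e_*)\ge\Psi(z+e_*)+\Psi(z-e_h)-\Psi(z)\ge W(z).$$
So in some optimal allocation for $z$, the buyers other than $j$ use at most $z_h-1$ copies of $h$. That allocation does not contain $A$, a contradiction. ∎

**Remark.** The in-sample welfare bound of [1] also extends to all generic GS markets. Let values lie in $[0,H]$, and let each buyer pick a choice of maximum size at the minimal prices. Let $x_g$ be the resulting demand and $a_g$ the number of copies used by $A$.

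The two cases above give $x_g\le a_g+1$. Also $\sum_g x_g\ge\sum_g a_g$, so $\sum_g(a_g-x_g)^+\le m$. The picked bundles have total value $W(s)+p\cdot(x-a)\ge W(s)-mH$. Rationing affects at most $m$ buyers, so welfare is at least $W(s)-2mH$.

## 5. Proof of Theorem 2

We use two operations on markets inside the generic population $P$.

- **Adding buyers.** Let $p$ be Walrasian for $(V,z)$, and let $B_t$ be choices at $p$ of further buyers $t\in T$. The solution of $(V,z)$, extended by the $B_t$, is supported by $p$. It is therefore the solution of $(V\cup T,\ z+\sum_tB_t)$.
- **Removing buyers.** If $A$ is the solution of $(V,z)$ and $I\subseteq V$, its restriction is the solution of $(V\setminus I,\ z-\sum_{i\in I}A_i)$.

### 5.1 Reduction to counting

For $1\le k\le n$ and $U\subseteq P$ with $|U|=n+k$, define two families of $k$-subsets $T\subseteq U$.

- $T\in\mathcal F^+(U)$ if, at some Walrasian price vector of $(U\setminus T,s)$, every $t\in T$ has a choice containing $g$.
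- $T\in\mathcal F^-(U)$ if $g$ is sold out in $(U\setminus T,s)$ and, at some Walrasian price vector of that market, every $t\in T$ has a choice not containing $g$.

Put $Y^+=X_g^+$. Put $Y^-=n-X_g^-$ if $g$ is sold out in $(N,s)$, and $Y^-=0$ otherwise.

For each training set $N$, at least $\binom{Y^\pm}k$ sets $T\subseteq N'$ belong to $\mathcal F^\pm(N\cup T)$. Counting the pairs $(N,T)$ by their union gives
$$\mathbb E\binom{Y^\pm}k\le\gamma_k\max_U|\mathcal F^\pm(U)|,\qquad
\gamma_k=\frac{\binom{2n}{n+k}}{\binom{2n}n}=\prod_{l=1}^k\frac{n-l+1}{n+l}\le1.\tag{6}$$
For $k>n$ the expectation is zero.

### 5.2 Part (a)

Let $T\in\mathcal F^+(U)$, with witnessing choices $B_t$. Adding these buyers and applying Lemma 6(2) gives
$$T\subseteq S\Big(U,\ s+\sum_{t\in T}B_t\Big)\subseteq S(U,\ s+kr\,e_g).$$
The last set does not depend on $T$ and has at most $\sigma+kr$ elements. By (6),
$$\mathbb E\binom{X_g^+}k\le\binom{\sigma+kr}k.$$
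Taking $k=1$ gives $\mathbb EX_g^+\le\sigma+r$. The next lemma gives part (a).

**Lemma 7.** Let $a\ge0$ and $d\ge1$ be integers. Suppose a nonnegative integer random variable $Y$ satisfies $\mathbb E\binom Yk\le\binom{a+dk}k$ for all $k\ge1$. Then, for $L\ge1$, we have $Y\le a+2\sqrt{daL}+6dL$ with probability at least $1-e^{-L}$.

*Proof.* Take $k=\lceil\sqrt{aL/d}+2L\rceil$, so that $dk^2\ge L(a+2dk)$. By Markov's inequality,
$$\Pr[Y\ge a+2dk]\le\frac{\binom{a+dk}k}{\binom{a+2dk}k}\le\Big(1-\frac{dk}{a+2dk}\Big)^k\le e^{-L}.$$
Finally, $2dk\le2\sqrt{daL}+6dL$. ∎

### 5.3 A set-pair inequality

**Lemma 8.** Let $\mathcal F$ be a family of $k$-subsets of a finite set $U$, and let $a\ge0$ and $d\ge1$ be integers. Suppose each $T\in\mathcal F$ has a chain $Z_1(T)\subseteq\dots\subseteq Z_k(T)\subseteq U\setminus T$ such that

- $|Z_j(T)|\le a+dj$, and
- $T'\setminus T\subseteq Z_j(T)$ whenever $T'\in\mathcal F$ and $|T'\setminus T|=j\ge1$.

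Then
$$|\mathcal F|\le\binom{a+(d+1)k}k\qquad\text{and}\qquad\Big(1-\frac{dk}{a+k+1}\Big)|\mathcal F|\le\binom{a+k}k.$$

*Proof.* For any fixed $T\in\mathcal F$, every member of $\mathcal F$ lies in $T\cup Z_k(T)$. This gives the first bound.

For the second, give the elements of $U$ independent uniform labels in $[0,1]$, and let $\theta_T$ be the largest label in $T$. Let $E_T$ be the event that, for every $j\le k$, fewer than $j$ elements of $Z_j(T)$ have label at most $\theta_T$.

These events are pairwise disjoint. Indeed, if $T\ne T'$ and $\theta_{T'}\le\theta_T$, the elements of $T'\setminus T$ violate $E_T$.

To bound $\Pr[E_T]$, list $Z_k(T)$ so that every $Z_j(T)$ is an initial segment, and pad the list with dummy elements to length $a+dk$. Condition on $\theta_T=\theta$, and mark the entries with label at most $\theta$. The marks are independent, each with probability $\theta$.

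Split the list into its first $a$ entries and $k$ blocks of size $d$, and let $R_l$ count the marks in block $l$. Then $E_T$ occurs if the first $a$ entries are unmarked and $R_1+\dots+R_j<j$ for all $j\le k$.

Takács's ballot theorem [18] states that, for i.i.d. nonnegative integer variables $R_l$, the latter event has conditional probability $(1-y/k)^+$ given $\sum_lR_l=y$. Its probability is therefore at least $1-d\theta$. Hence
$$\Pr[E_T]\ge\int_0^1k\theta^{k-1}(1-\theta)^a(1-d\theta)\,\mathrm d\theta=\binom{a+k}k^{-1}\Big(1-\frac{dk}{a+k+1}\Big).$$
Summing over $T\in\mathcal F$ completes the proof. ∎

**Lemma 9.** Suppose $\sigma\le n$. The hypotheses of Lemma 8 hold with $d=2m$ for $\mathcal F^+(U)$ with $a=\sigma$, and for $\mathcal F^-(U)$ with $a=n-\sigma$.

*Proof.* Take distinct $T,T'$ in the same family. Put
$$V=U\setminus T,\qquad J=T'\setminus T,\qquad I=T\setminus T',\qquad j=|J|=|I|.$$
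Start from the market $(U\setminus T',s)$, add the buyers of $J$ with their witnessing choices, and then remove the buyers of $I$. The result is a market $(V,z)$ with $|z_h-s_h|\le j$ for every $h$, whose solution gives each member of $J$ her witnessing choice. So $J\subseteq S(V,z)$ for $\mathcal F^+$, and $J\subseteq V\setminus S(V,z)$ for $\mathcal F^-$.

*The family $\mathcal F^+$.* Define $z^j$ by $z^j_g=\sigma+2mj$ and $z^j_h=(s_h-j)^+$ for $h\ne g$. Since $|z|\le|s|+mj\le|z^j|$, we have $z\preceq z^j$. Also $z^j\preceq z^{j+1}$. By Lemma 6(2), the sets $Z_j(T)=S(V,z^j)$ form a chain with $J\subseteq Z_j(T)$, and $|Z_j(T)|\le\sigma+2mj$.

*The family $\mathcal F^-$.* If $2mj>\sigma$, take $Z_j(T)=V$. Its size is $n\le n-\sigma+2mj$.

Otherwise define $y^j$ by $y^j_g=\sigma-2mj$ and $y^j_h=s_h+j$ for $h\ne g$, and take $Z_j(T)=V\setminus S(V,y^j)$. We have $y^j\preceq z$ and $y^j\preceq y^{j-1}\preceq\dots\preceq y^0=s$. Lemma 6(2) gives the chain property and $J\subseteq Z_j(T)$. Since $g$ is sold out in $(V,s)$, Lemma 6(3) gives $|Z_j(T)|=n-\sigma+2mj$. ∎

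### 5.4 Parts (b) and (c)

Both parts are trivial if $\sigma>n$. Otherwise, let $(Y,a)$ be $(Y^+,\sigma)$ or $(Y^-,n-\sigma)$. By (6) and Lemmas 8 and 9,
$$\mathbb E\binom Yk\le\binom{a+3mk}k\ \text{ for all }k,\qquad
\mathbb E\binom Yk\le2\gamma_k\binom{a+k}k\ \text{ if }4mk\le a.\tag{7}$$
We show that, with probability at least $1-e^{-L}$,
$$Y\le a+O\big(\sqrt{\min(a,n-a)L}+mL\big).\tag{8}$$
Since $\min(a,n-a)\le\sigma$, this proves both parts.

**Case $a\le n/2$.** If $a\le16mL$, apply Lemma 7 with $d=3m$.

Otherwise let $\kappa=\min(\sqrt{aL},\,a/(4m))\ge4L$ and $k=\lfloor\kappa\rfloor\ge\kappa/2\ge2L$. For $y=\lceil(a+k)e^{2L/k}\rceil$, (7) and Markov's inequality give
$$\Pr[Y\ge y]\le2\Big(\frac{a+k}y\Big)^k\le2e^{-2L}\le e^{-L}.$$
Since $e^x\le1+2x$ on $[0,1]$,
$$y-a\le k+4L+4aL/k+1=O(\sqrt{aL}+mL).$$

**Case $a>n/2$.** Put $b=n-a$. If $b\le16mL$, then (8) follows from $Y\le n$.

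Otherwise let $\theta_0=\min(\sqrt{L/b},\,1/(8m))$, $k=\lfloor n\theta_0\rfloor$ and $\theta=k/n$. Then $n\theta_0\ge4$, so $\theta_0/2\le\theta\le\theta_0$. Also $4mk\le n/2<a$. Put
$$t=\lceil2b\theta+2L/\theta\rceil=O(\sqrt{bL}+mL).$$
If $t>b$, there is nothing to prove. Otherwise, set $\alpha=b/(n+k)$ and $\beta=(b-t)/(n-k)\in[0,1)$. By (7),
$$\Pr[Y\ge a+t]\le2\prod_{l=1}^k\frac{a+l}{n+l}\cdot\frac{n-l+1}{a+t-l+1}\le2\Big(\frac{1-\alpha}{1-\beta}\Big)^k.$$
Furthermore,
$$\alpha-\beta=\frac{t-2bk/(n+k)}{n-k}\ge\frac{t-2b\theta}n\ge\frac{2L}k.$$
Since $(1-\alpha)/(1-\beta)\le1-(\alpha-\beta)$, the probability is at most $2e^{-2L}\le e^{-L}$. This proves (8).

### 5.5 Part (d)

Let $r=1$, and let $p$ be the maximal prices of $(N,s)$. For a fresh buyer $t$, (3) gives
$$v_t(B)+W_N(s-B)=W_N(s)+v_t(B)-p(B)\qquad\text{whenever }|B|\le1.$$
So each choice of $t$ extends to a solution of $(N\cup\{t\},s)$. By genericity, her choice is unique.

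Put $k=\lceil\sqrt{\sigma L}\rceil$ and $x=\sigma-1-2k$. We may assume $x\ge0$ and $\sigma\le n$. Call $N$ *bad* if $g$ is sold out in $(N,s)$ and at most $x$ fresh buyers pick $g$.

Let $N$ be bad. By Lemma 6, $S(N,s-e_g)$ is a subset of $S(N,s)$ of size $\sigma-1$. Take any $k$-subset $T$ of it, put $V=N\setminus T$, and let $q$ be the maximal prices of $(V,s-ke_g)$.

We claim that $q=p$. The vector $p$ is Walrasian for $(V,s-ke_g)$, so $q\ge p$. Every member of $T$ gets $\{g\}$ in the solutions of both $(N,s)$ and $(N,s-e_g)$. Removing $T$ from both and using (3) gives $q_g=p_g$. Hence the members of $T$ still demand $\{g\}$ at $q$, so $q$ is Walrasian for $(N,s)$. This gives $q\le p$ and proves the claim.

Thus $V$ determines $p$. At most $x+k$ buyers of $P\setminus V=N'\cup T$ have $\{g\}$ as a choice at $p$, and $T$ consists of $k$ of them. Counting the pairs $(N,T)$ by $V$ gives
$$\Pr[N\text{ is bad}]\binom{2n}n\binom{\sigma-1}k\le\binom{2n}{n-k}\binom{x+k}k.$$
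Therefore $\Pr[N\text{ is bad}]\le(1-k/(\sigma-1))^k\le e^{-L}$. Since $x+1\ge\sigma-2\sqrt{\sigma L}-2$, this completes the proof of Theorem 2. ∎

## 6. Proof of Corollary 4

Let $B_i$ be the fresh buyers' choices and $x=\sum_iB_i$. By (2),
$$\sum_{i\in N'}v_i(B_i)=\sum_{i\in N'}u_i(p)+p\cdot x,\qquad W_{N'}(s)\le\sum_{i\in N'}u_i(p)+p\cdot s.\tag{9}$$
Every good with positive price is sold out in $(N,s)$.

For (a), apply Theorem 2(b,c) to all goods. For (b), apply Theorem 2(a,d). By a union bound, with probability at least $1-\delta$ we have $x_g\le(1+\varepsilon)s_g$ for all $g$, and $x_g\ge(1-\varepsilon)s_g$ whenever $p_g>0$. Since $u_i\ge0$, (9) gives $\sum_iv_i(B_i)\ge(1-\varepsilon)W_{N'}(s)$.

Under random rationing, buyer $i$ keeps each good of $B_i$ with probability at least $1/(1+\varepsilon)$. Order $B_i$ and write $v_i(B_i)$ as the sum of successive marginal values. By submodularity, the goods she keeps are worth at least the sum of their terms. Expected welfare is therefore at least
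$$\frac{1-\varepsilon}{1+\varepsilon}W_{N'}(s)\ge(1-2\varepsilon)W_{N'}(s).$$

For (c), a good can be over-demanded or have positive price only if $s_g\le n$. By Theorem 2(b,c), with probability at least $1-\delta$, every excess $(x_g-s_g)^+$, and every shortfall $(s_g-x_g)^+$ of a positively priced good, is at most
$$D=\min\{n,\ C(\sqrt{nL}+mL)\}=O(\sqrt{nmL}).$$
Prices are at most $H$, so by (9) the shortfalls cost at most $mDH$. Rationing affects at most $mD$ buyers and costs at most another $mDH$. ∎

## 7. Proof of Theorem 3

In both constructions the valuations are weighted rank functions of partition matroids, and hence GS. Each positive weight receives independent uniform noise from $[0,\eta]$. The value of a non-degenerate bundle is the sum of its weights, so the population is almost surely generic.

### 7.1 Part (a)

Let $M=\lfloor(m-1)/3\rfloor$, $n=6(\sigma+M)+2$ and $\eta=1/(10nm)$. The goods are $g$, disjoint triples $Q_1,\dots,Q_M$, and at most two worthless goods. Each good in a triple has supply $(2n-1)/3$.

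A buyer is *loyal* with probability $(\sigma-1)/n$, has *type $j$* with probability $1/n$ for each $j\le M$, and is *neutral* otherwise. Before noise, her valuation is the sum of the following components.

- For every $j$ other than her type, she values up to two goods of $Q_j$, with weight 3 each.
- If she is loyal, she values $g$ with weight 1.
- If she has type $j$, she values one good from $Q_j\cup\{g\}$, with weight 2 on $Q_j$ and weight 1 on $g$.

Let $K$ be the number of types $j$ absent from $N$. Let $E$ be the event that $N$ has at most $\sigma-1$ loyal buyers and $K\ge M/8$.

The first condition has probability at least $1/2$, since an integer mean of a binomial distribution is a median. Given the set of loyal buyers, each type is absent with probability at least
$$\Big(1-\frac1{n-\sigma+1}\Big)^n\ge e^{-6/5}>\frac14.$$
As $K\le M$, the second condition has conditional probability at least $1/7$. So $\Pr[E]\ge1/14$. Assume $E$, and let $p$ be any Walrasian price vector.

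*The price of $g$ is zero.* The total noise is below 1, so the solution is also optimal for the integer weights. Suppose it gives $g$ to a buyer of type $j$. Reallocate $Q_j$, giving one good to each buyer of type $j$ and two distinct goods to everyone else. This needs at most $2n-1$ copies, so dealing the three goods cyclically achieves it. Under the integer weights that buyer gains 1 and nobody loses, a contradiction. So only loyal buyers get $g$, a copy is unsold, and $p_g=0$.

*If type $j$ is absent, every good in $Q_j$ costs at least $3-\eta$.* If two goods of $Q_j$ cost less than 3, every training buyer demands at least two goods of $Q_j$, which exceeds the total supply. So two of them cost at least 3 and give surplus at most $\eta$. If the third costs less than $3-\eta$, it gives surplus greater than $\eta$ and belongs to every demanded bundle. That exceeds its supply.

Thus every fresh buyer who is loyal or has an absent type must pick $g$. Their number is binomial with mean $\sigma-1+K$ and success probability at most $1/6$. Its variance is therefore at least $5(\sigma-1)/6$. For $\sigma\ge\sigma_0$, the Berry–Esseen theorem shows that it exceeds its mean by $\sqrt\sigma$ with probability at least $1/10$.

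So with probability at least $1/140$,
$$X_g^-\ge\sigma-1+M/8+\sqrt\sigma\ge\sigma+c(\sqrt\sigma+m).$$

### 7.2 Part (b)

Let $C_0$ be a large constant. If $r=1$ or $\sigma\le C_0r$, apply part (a) with $m=r$. So assume $r\ge2$ and $\sigma>C_0r$.

**The instance.** Besides $g$, there are $K$ blocks of $r$ goods, each good with supply $r$. The number $K$ is chosen below. There is one buyer type for each good $h$ in a block.

A buyer of type $h$ values the other $r-1$ goods of her block additively, with weight 3. She also values one good from $\{h,g\}$, with weight 2 on $h$ and weight 1 on $g$. Take $\eta=1/10$. Non-degenerate bundles have size at most $r$.

Each type has probability $1/(2n)$, and the remaining buyers value nothing. As $n\to\infty$ with $K$ fixed, the type counts in the two samples converge in total variation to independent Poisson variables of mean $1/2$. It suffices to prove the bound in this limit.

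**An equilibrium.** Each buyer *bids* on every good of her block. Her bid is her weight for that good, except that on her own good she subtracts her weight for $g$. All bids are positive.

Set $p_g=0$. Price every other good at its $r$-th highest training bid, or at zero if there are fewer than $r$ bids. Give it to its $r$ highest bidders, or to all bidders if there are fewer. Give $g$ to each training buyer who loses her own good.

Let $I$ be the number of such training buyers. If $I\le\sigma$, this is a Walrasian equilibrium. Let $J$ count the fresh buyers whose bid on their own good is below its price. They must all pick $g$. It therefore suffices to show that
$$\Pr[I\le\sigma,\ J\ge\sigma+\sqrt{r\sigma}]\ge c.\tag{10}$$

**One block.** The pair $(I,J)$ is a sum of $K$ i.i.d. block contributions. Consider one of them, $(I_1,J_1)$.

A training buyer counts towards $I_1$ exactly when at least $r$ other training buyers outbid her on her own good. A fresh buyer counts towards $J_1$ exactly when at least $r$ training buyers do so. Mecke's formula [19] states that a Poisson process $\Pi$ of intensity $\lambda$ satisfies
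$$\mathbb E\sum_{x\in\Pi}f(x,\Pi-x)=\int\mathbb Ef(x,\Pi)\,\lambda(\mathrm dx).$$
It gives $\mathbb EI_1=\mathbb EJ_1$.

Let $R$ and $R'$ be the numbers of training and fresh buyers in the block. They are independent Poisson variables of mean $r/2$. Put $\pi=\Pr[R\ge r]\le1/2$. From $r$ onward, successive Poisson probabilities decrease by a factor of at least 2. Hence $\Pr[R=r]\ge\pi/2$, and
$$\Pr[R=r+1]=\frac r{2(r+1)}\Pr[R=r]\ge\frac\pi6.$$

Both $I_1$ and $J_1$ vanish when $R<r$. Also $I_1\le R$ and $J_1\le R'$. Therefore
$$\mathbb EI_1^q,\ \mathbb EJ_1^q=O(\pi r^q)\qquad(q=1,2,3).\tag{11}$$
Two events give matching lower bounds.

- Given $R=r$, we have $I_1=0$, and every fresh buyer of an absent type counts towards $J_1$. So $\mathbb E[J_1\mid R=r]\ge\frac r2(1-1/r)^r\ge r/8$.
- Given $R=r+1$, the value of $I_1$ is the number of types present. Its conditional mean is at least $r/2$.

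In particular, $\mathbb EI_1=\Theta(\pi r)$ and $\|I_1\|_2=\Theta(r\sqrt\pi)$.

For a unit vector $(\alpha,\beta)$, put $Z=\alpha I_1+\beta J_1$. The first event gives $\|Z\|_2\ge c|\beta|r\sqrt\pi$. The triangle inequality gives $\|Z\|_2\ge(c|\alpha|-C|\beta|)r\sqrt\pi$. Together they imply $\mathbb EZ^2=\Omega(\pi r^2)$.

Since $Z$ vanishes outside an event of probability $\pi\le1/2$, Cauchy–Schwarz gives $\operatorname{Var}Z\ge\frac12\mathbb EZ^2$. So both eigenvalues of the covariance matrix of $(I_1,J_1)$ are $\Theta(\pi r^2)$.

**Summing the blocks.** Take $K=\lfloor\sigma/\mathbb EI_1\rfloor$, so that $K\pi=\Theta(\sigma/r)$. Then $I$ and $J$ have a common mean in $[\sigma-O(r),\sigma]$, and the covariance matrix of $(I,J)$ has eigenvalues $\Theta(r\sigma)$. A Gaussian vector with these parameters lies in the quadrant of (10) with probability bounded below by an absolute constant.

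For $K$ i.i.d. centred vectors $\zeta_l$ in the plane with identity covariance, the Berry–Esseen theorem bounds the error of Gaussian approximation on convex sets by $O(\mathbb E\|\zeta_1\|^3/\sqrt K)$ [20]. By (11), the error here is
$$O(1/\sqrt{K\pi})=O(\sqrt{r/\sigma}).$$
For $C_0$ large enough, (10) follows. Since $r\le\sqrt{r\sigma}$, this proves part (b). ∎

## 8. Scope

Theorem 2 uses gross substitutability, Walrasian prices and exchangeability of the buyers. It does not address the more general setting of (1), with arbitrary valuations and non-equilibrium prices.

Theorem 3 establishes optimality at constant confidence. I do not claim that the dependence on $L$ is optimal. Part (a) holds for every Walrasian price vector, whereas part (b) uses a particular one, which need not be minimal. For minimal prices alone, the worst-case over-demand as a function of $r$ lies between $\Omega(\sqrt\sigma+r)$ and $O(\sqrt{r\sigma}+r)$.
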